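\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of rigidity for semilinear equations]{A short proof of rigidity for semilinear elliptic equations on manifolds with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Catino and Monticelli showed, under conditions at infinity, that the critical equation with a nontrivial nonnegative subharmonic potential has a positive solution on a complete noncompact manifold with nonnegative Ricci curvature only if the manifold is Euclidean and the potential is constant. Wei recently removed those conditions. We give a short proof of the unconditional theorem which uses no integration. It rests on the choice of one extremal point. The same argument covers the subcritical equation and the Liouville equation on surfaces.
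\end{abstract}

\maketitle

\section{Introduction}

Throughout this note $(M^n,g)$, $n\geq2$, is a connected Riemannian manifold without boundary which is complete, noncompact and satisfies $\Ric\geq0$. We write $r$ for the distance from a fixed point. We study nonnegative solutions of
\begin{equation}\label{eq-pow}
-\Delta u=Ku^p,
\end{equation}
where $K\geq0$ and $p>1$ does not exceed the critical exponent $p_c=\frac{n+2}{n-2}$ (with $p<p_c=\infty$ if $n=2$). On surfaces we also study
\begin{equation}\label{eq-exp}
-\Delta u=Ke^u.
\end{equation}
When $g$ is scalar flat, the two critical equations prescribe the scalar curvature of a metric conformal to $g$.

\medskip

For $K\equiv1$ and $p<p_c$, Gidas and Spruck \cite{GS} proved that $u$ vanishes. On $\RR^n$, again with $K\equiv 1$, the critical solutions were classified with moving planes by Caffarelli, Gidas and Spruck \cite{CGS}, and those of \eqref{eq-exp} with finite mass by Chen and Li \cite{CL1}.

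Catino and Monticelli \cite{CM} allowed any $M$ as above and a subharmonic potential. Their main result is that a positive solution of the critical equation forces $M$ to be Euclidean and $K$ to be constant. They assume a growth condition on $K$ and, for $u$, either finite energy or (if $n\geq4$) a pointwise bound at infinity. The proof combines integral identities with the Cheeger--Colding cutoff functions.

For $K\equiv1$, Fogagnolo, Malchiodi and Mazzieri \cite{FMM} found a level set approach. Ciraolo, Farina and Polvara \cite{CFP} shortened the integral argument by means of a $P$-function and dropped the assumptions on $u$ for $n\leq5$. He, Sun and Wang \cite{HSW} dropped them in all dimensions. Wei \cite{Wei} then did the same for variable $K$, and obtained the following statement, which contains \cite[Theorems 1.2, 1.4, 1.8 and 1.9]{CM}.

\begin{theorem}\label{t-cri}
Let $n\geq3$ and let $K\in C^2(M)$ satisfy $K\geq0$, $K\not\equiv0$, $\Delta K\geq0$. Suppose that \eqref{eq-pow} with $p=\frac{n+2}{n-2}$ has a nonnegative solution $u\in C^2(M)$, $u\not\equiv0$. Then $(M,g)$ is isometric to $\RR^n$, and there are $a,b>0$ and $x_0\in\RR^n$ such that
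$$
u(x)=\left(a+b|x-x_0|^2\right)^{-\frac{n-2}{2}},\qquad K\equiv n(n-2)ab.
$$
\end{theorem}

Our purpose is to give a short proof of Theorem \ref{t-cri}. Apart from interior regularity, it needs only the Bochner formula, the Laplacian comparison theorem and the maximum principle.

As in \cite{CFP,Wei}, the goal is to show that $P=\frac1{2n}\Delta v$ is constant, where $v=u^{-2/(n-2)}$. The closest earlier proof is Wei's, and we share two ingredients with it. These are the differential inequality for $P$ (Lemma \ref{l-boc}) and a barrier computation (Lemma \ref{l-bar}), both proved in full below. From there, \cite{Wei} proceeds in four stages:
\begin{enumerate}
\item a first contact argument gives a quadratic lower bound for $v$ around almost maximum points of $P$;
\item a separate point selection turns this into an interior estimate for $P$;
\item a second use of the lower bound gives the decay of $u$;
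\item a Caccioppoli inequality and Bishop--Gromov comparison show that $P$ is constant.
\end{enumerate}
We replace the first three stages by a single choice, that of a maximum point $y$ of
$$
(R-d(o,\cdot))\sqrt P+4\sqrt v\qquad\text{on}\qquad \overline B_R(o)\cap\{P\geq P(o)\}.
$$
The first summand is the usual weight of blow-up analysis. The second summand and the constraint are the new features. They yield at once $v(y)\geq c^2R^2P(o)$ and $P(y)\geq P(o)$. The fourth stage then becomes unnecessary, since it suffices to evaluate the superharmonic functions $u$ and $u(\sup P-P)$ at $y$.

\medskip

The argument is unchanged if the dimension is replaced by a real number $N\geq n$, a device familiar from Bakry--\'Emery theory \cite{BGL}. It therefore also gives the subcritical result.

\begin{theorem}\label{t-sub}
Let $n\geq2$, $1<p<p_c$, and let $K\in C^2(M)$ satisfy $K\geq0$, $K\not\equiv0$. If $n\geq3$, suppose also that $\Delta K\geq0$. Then the only nonnegative solution $u\in C^2(M)$ of \eqref{eq-pow} is $u\equiv0$.
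\end{theorem}

This is \cite[Theorem 1.7]{CM} without the lower bound on $K$ required there for $n\geq4$. The value $N=2$ corresponds to the Liouville equation.

\begin{theorem}\label{t-sur}
Let $n=2$ and let $K\in C^2(M)$ satisfy $K\geq0$, $K\not\equiv0$, $\Delta K\geq0$. Suppose that \eqref{eq-exp} has a solution $u\in C^2(M)$ with
$$
\liminf_{r\to\infty}\frac{u}{\log r}\geq-4 .
$$
Then $(M,g)$ is isometric to $\RR^2$, and there are $a,b>0$ and $x_0\in\RR^2$ such that
$$
u(x)=-2\log\left(a+b|x-x_0|^2\right),\qquad K\equiv8ab.
$$
\end{theorem}

Compared with \cite[Theorems 1.6 and 1.11]{CM}, the lower bound on $u$ is weaker, and neither finite mass nor any further growth condition is assumed. The constant $-4$ cannot be lowered, in view of the solutions $u=(2+\alpha)\log\frac4{4+|x|^2}$, $K=(2+\alpha)(1+|x|^2/4)^\alpha$, $\alpha>0$, on $\RR^2$ from \cite{CL2}. For $K\equiv1$, results under sharp logarithmic lower bounds can be found in \cite{Cai,CMR,CFG,Ou}. As far as we know, Theorem \ref{t-sub} for $n\geq4$ and Theorem \ref{t-sur} are new for variable $K$.

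\medskip

Section \ref{s-lem} contains the lemmas. Theorems \ref{t-cri} and \ref{t-sub} are proved together in Section \ref{s-pow}, and Theorem \ref{t-sur} in Section \ref{s-sur}.

\section{Preliminary lemmas}\label{s-lem}

Fix a real number $N\geq n$ and write $d_y=d(y,\cdot)$. Inequalities for Laplacians of distance functions are meant in the barrier sense of Calabi \cite{Cal}; see also \cite[Section 7.1]{Pet}. Thus $\Delta f\leq h$ means that, for each point $x$ and each $\delta>0$, some $C^2$ function touches $f$ from above at $x$ and has Laplacian at most $h(x)+\delta$ there. In particular $h\geq0$ at every local minimum of $f$. The strong minimum principle holds for continuous functions with $\Delta f\leq0$ in this sense.

The Laplacian comparison theorem states that $\Delta\psi(d_y)\leq\psi''(d_y)+\frac{n-1}{d_y}\psi'(d_y)$ on $M\setminus\{y\}$ for every smooth increasing $\psi$. Hence
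\begin{equation}\label{eq-comp}
\Delta d_y^2\leq2N\ \text{ on }M,\qquad \Delta d_y^{-m}\geq m(m+2-N)\,d_y^{-m-2}\ \text{ on }M\setminus\{y\}\quad(m>0),
\end{equation}
and $\Delta\log d_y\leq0$ on $M\setminus\{y\}$ if $n=2$.

\subsection{Part I}
All three theorems reduce to one equation. We call a positive function $v\in C^3(M)$ \emph{admissible} if
\begin{equation}\label{eq-v}
v\Delta v=\frac N2|\nabla v|^2+2Nk\qquad\text{with }k\in C^2(M),\quad k\geq0,\quad\Delta k\geq0 .
\end{equation}
For such $v$ we set
\begin{equation}\label{eq-def}
s=\sqrt v,\qquad \phi=s^{2-N},\qquad P=\frac{\Delta v}{2N}=|\nabla s|^2+\frac kv .
\end{equation}
The last expression shows that $P\in C^2(M)$ and $|\nabla s|^2\leq P$. By the chain rule,
\begin{equation}\label{eq-phi}
\Delta\phi=-\frac{N-2}2\,v^{-\frac{N+2}2}\Big(v\Delta v-\frac N2|\nabla v|^2\Big)=-N(N-2)\,k\,v^{-\frac{N+2}2}\leq0 .
\end{equation}

The next identity goes back to Obata \cite{Oba}. For $N=n$ the lemma is \cite[Proposition 2.3]{Wei}; see \cite{CFP} for constant $k$. We denote the trace-free Hessian by $\mathring\nabla^2$.

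\begin{lemma}\label{l-boc}
If $v$ is admissible, then
\begin{equation}\label{eq-boc}
\begin{split}
LP&:=v\Delta P-(N-2)\langle\nabla v,\nabla P\rangle\\
&\phantom{:}=\frac12|\mathring\nabla^2v|^2+\frac12\Big(\frac1n-\frac1N\Big)(\Delta v)^2+\frac12\Ric(\nabla v,\nabla v)+\Delta k\ \geq\ 0 .
\end{split}
\end{equation}
Consequently:
\begin{itemize}
\item[(i)] for every $y\in M$ there is $z$ with $d(y,z)=1$ and $P(z)\geq P(y)$;
\item[(ii)] for every constant $b$, we have $\Delta\big(\phi(b-P)\big)\leq0$ wherever $P\leq b$.
\end{itemize}
\end{lemma}

\begin{proof}
Take the Laplacian of $vP=\frac14|\nabla v|^2+k$. By the Bochner formula and $\Delta v=2NP$,
$$
v\Delta P+2\langle\nabla v,\nabla P\rangle+\frac{(\Delta v)^2}{2N}
=\frac12|\nabla^2v|^2+\frac12\Ric(\nabla v,\nabla v)+N\langle\nabla v,\nabla P\rangle+\Delta k ,
$$
which is \eqref{eq-boc}. Part (i) is the maximum principle for $L$ on $B_1(y)$. Part (ii) follows from \eqref{eq-phi} and $\Delta\big(\phi(b-P)\big)=(b-P)\Delta\phi-\frac\phi v\,LP$.
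\end{proof}

\subsection{Part II}
Put $\tau=8^{-N-2}$ and $\eps=\frac1N(\tau/4)^{N-1}$. The following lemma says that $P$ cannot be almost maximal at a point where $s$ is very small, if $s$ is also small at some point a unit distance away. The auxiliary function and the barrier in its proof are, up to constants, those of \cite[Lemmas 3.1 and 3.2]{Wei}, which build on \cite[Proposition 5.2]{HSW}.

\begin{lemma}\label{l-bar}
Let $v$ be admissible, with $P\leq1$ on $\overline B_3(y)$ and $s(y)=\tau$. If $s(z)\leq\frac12$ at some point $z$ with $d(y,z)=1$, then $P(y)\leq1-2\eps$.
\end{lemma}

\begin{proof}
On $\overline B_3(y)$ we have $|\nabla s|\leq1$, hence $s\leq\tau+d_y\leq4$ and $v\leq d_y^2+7\tau$. Thus
$$
W:=\left(d_y^2+7\tau-v\right)+2N\,4^{N-2}\phi\,(1-P)\ \geq\ 2N(1-P)\ \geq\ 0 .
$$
By \eqref{eq-comp} and Lemma \ref{l-boc}(ii), $\Delta W\leq2N-2NP\leq W$ in $B_3(y)$.

Consider $h=d_z^{-N}-2^{-N}$ on the annulus $A=\{\frac18\leq d_z\leq2\}\subset\overline B_3(y)$. By \eqref{eq-comp}, $\Delta h\geq2Nd_z^{-N-2}\geq h$ there. Where $d_z=2$ we have $W\geq0=h$. Where $d_z=\frac18$ we have $d_y\geq\frac78$ and $s\leq\frac58$, so $W\geq\frac38>16\tau h$. At a negative interior minimum of $W-16\tau h$ we would have $\Delta(W-16\tau h)\leq W-16\tau h<0$, which is impossible. So $W\geq16\tau h$ on $A$. At $y$, where $h\geq\frac12$, this gives
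$$
8\tau\leq W(y)\leq7\tau+2N(4/\tau)^{N-2}\,(1-P(y)),
$$
that is, $1-P(y)\geq2\eps$.
\end{proof}

We come to the main step. Let $c=\tau\eps/5$, a constant depending only on $N$.

\begin{lemma}\label{l-key}
Let $v$ be admissible. For every $o\in M$ and $R>0$ there is $y\in\overline B_R(o)$ such that
$$
P(y)\geq P(o)\qquad\text{and}\qquad s(y)\geq cR\sqrt{P(o)} .
$$
\end{lemma}

\begin{proof}
If $P(o)=0$, take $y=o$. Otherwise let $y$ be a maximum point of
$$
F=(R-d_o)\sqrt P+4s\qquad\text{on the compact set}\qquad Y=\overline B_R(o)\cap\{P\geq P(o)\}.
$$
Since $F(y)\geq F(o)\geq R\sqrt{P(o)}$, it suffices to show that $cF(y)\leq s(y)$.

Replacing $(g,v,R)$ by $(\lambda^2g,\mu^2v,\lambda R)$, with $\lambda,\mu>0$, preserves admissibility and the set $Y$. It multiplies $s$ and $F$ by $\mu$, and $\sqrt P$ by $\mu/\lambda$. We may therefore assume that
$$
s(y)=\tau,\qquad\sqrt{P(y)}=1-\eps .
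$$
Let $T=R-d_o(y)$. If $T\leq4/\eps$, then $F(y)\leq5/\eps=s(y)/c$ and we are done.

Suppose that $T>4/\eps$. Every $x\in\overline B_3(y)$ with $P(x)\geq P(y)$ then lies in $Y$, so that
\begin{equation}\label{eq-max}
\big(T-d_y(x)\big)\sqrt{P(x)}+4s(x)\leq F(x)\leq F(y)\leq T(1-\eps)+1 .
\end{equation}
The right-hand side is less than $T-3$, and hence $P\leq1$ on $\overline B_3(y)$. Next take $x=z$ in \eqref{eq-max}, with $z$ as in Lemma \ref{l-boc}(i). Since $\sqrt{P(z)}\geq1-\eps$, we get $4s(z)\leq2$. Now Lemma \ref{l-bar} gives $P(y)\leq1-2\eps<(1-\eps)^2$, a contradiction.
\end{proof}

\subsection{Part III}
We end with two standard facts. The first is comparison with the Euclidean fundamental solution, as in \cite[Lemma 2.8]{CM}.

\begin{lemma}\label{l-gro}
\begin{itemize}
\item[(i)] If $N>2$ and $w\in C^2(M)$ is positive and superharmonic, then $w\geq\kappa(1+r)^{2-N}$ on $M$ for some $\kappa>0$.
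\item[(ii)] If $n=2$ and $f\in C^2(M)$ is subharmonic with $\limsup_{r\to\infty}f/\log r\leq\beta$, where $\beta\geq0$, then $f\leq\max_{\{r\leq1\}}f+\beta\log r$ on $\{r\geq1\}$. In particular, $f$ is constant if it is bounded above.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\kappa=\min_{\{r\leq1\}}w$ and $\delta>0$. Consider, respectively,
$$
w-\kappa r^{2-N}+\delta\qquad\text{and}\qquad\max_{\{r\leq1\}}f+(\beta+\delta)\log r-f .
$$
Each function is superharmonic on $\{r>1\}$, and nonnegative on $\{r=1\}$ and outside a compact set. So it is nonnegative on $\{r\geq1\}$, and we let $\delta\to0$. If $f$ is bounded above, the case $\beta=0$ shows that it attains its maximum, so it is constant.
\end{proof}

The second is the simplest case of a theorem of Tashiro \cite{Tas}.

\begin{lemma}\label{l-rig}
If $v$ is admissible and $P\equiv b>0$, then $N=n$ and $(M,g)$ is isometric to $\RR^n$. Moreover, $v=a+b|x-x_0|^2$ and $k\equiv ab$ for some $a>0$ and $x_0\in\RR^n$.
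\end{lemma}

\begin{proof}
Every term on the right of \eqref{eq-boc} vanishes. As $\Delta v\neq0$, we get $N=n$ and $\nabla^2v=2b\,g$. Thus $v''=2b$ along unit speed geodesics, so $v$ is proper and attains its minimum $a>0$ at some point $x_0$. Then $v(\exp_{x_0}\xi)=a+b|\xi|^2$ for all $\xi$. It follows that $v=a+b\rho^2$ with $\rho=d_{x_0}$, and that every geodesic from $x_0$ is minimizing. Hence $\exp_{x_0}$ is a diffeomorphism.

In polar coordinates $g=d\rho^2+g_\rho$, the equation $\nabla^2\rho^2=2g$ reads $\rho\,\partial_\rho g_\rho=2g_\rho$. So $\rho^{-2}g_\rho$ equals its limit as $\rho\to0$, the round metric, and $g$ is Euclidean. Finally, $k=vP-\frac14|\nabla v|^2=ab$.
\end{proof}

\section{Proof of Theorems \ref{t-cri} and \ref{t-sub}}\label{s-pow}

If $n=2$, Lemma \ref{l-gro}(ii) applied to $-u$ shows that $u$ is constant. Then $Ku^p\equiv0$, and so $u\equiv0$.

Let $n\geq3$, $1<p\leq p_c$ and $u\not\equiv0$. By the strong maximum principle $u>0$, and by Schauder estimates $u\in C^3(M)$. Define $N$ by $p=\frac{N+2}{N-2}$. Then $N\geq n$, with equality exactly when $p=p_c$. The first equality in \eqref{eq-phi} shows that $v=u^{-2/(N-2)}$ is admissible, with $\phi=u$ and $k=\frac{K}{N(N-2)}$.

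Lemma \ref{l-gro}(i) applied to $u$ gives $s\leq C(1+r)$. For any $o\in M$ and $R>0$, the point $y$ of Lemma \ref{l-key} therefore satisfies
\begin{equation}\label{eq-bdd}
cR\sqrt{P(o)}\leq s(y)\leq C\big(1+r(o)+R\big).
\end{equation}
Letting $R\to\infty$, we find $P\leq(C/c)^2$ on $M$. So $b=\sup_MP$ is finite, and it is positive because $k\not\equiv0$.

Suppose that $P\not\equiv b$. By Lemma \ref{l-boc}(ii), $w=\phi(b-P)$ is nonnegative and superharmonic, hence positive. So $w\geq\kappa(1+r)^{2-N}$ for some $\kappa>0$, by Lemma \ref{l-gro}(i). With $o$, $R$ and $y$ as before,
$$
b-P(o)\ \geq\ b-P(y)\ =\ s(y)^{N-2}w(y)\ \geq\ \kappa\left(\frac{cR\sqrt{P(o)}}{1+r(o)+R}\right)^{N-2}.
$$
Letting $R\to\infty$, we obtain $b-P\geq\kappa\,(c\sqrt P)^{N-2}$ on all of $M$. This fails where $P$ is close to $b$.

Hence $P\equiv b$, and Lemma \ref{l-rig} applies. It gives $N=n$, that is $p=p_c$, which proves Theorem \ref{t-sub}. It also gives the isometry with $\RR^n$, together with $u=(a+b|x-x_0|^2)^{-(n-2)/2}$ and $K\equiv n(n-2)ab$, which proves Theorem \ref{t-cri}. \qed

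\section{Proof of Theorem \ref{t-sur}}\label{s-sur}

Take $N=2$ and $v=e^{-u/2}$, which is of class $C^3$ by Schauder estimates. Then $v\Delta v=|\nabla v|^2+\frac K2$, so $v$ is admissible with $k=K/8$. Lemma \ref{l-gro}(ii), with $f=-u$ and $\beta=4$, gives $s=e^{-u/4}\leq C(1+r)$. Thus \eqref{eq-bdd} holds and $P$ is bounded, as in Section \ref{s-pow}.

Since $N=2$, \eqref{eq-boc} says that $P$ is subharmonic. By Lemma \ref{l-gro}(ii) it is a constant $b$, and $b>0$ because $k\not\equiv0$. Lemma \ref{l-rig} now gives the isometry with $\RR^2$, together with $u=-2\log(a+b|x-x_0|^2)$ and $K\equiv8ab$. \qed

\end{document}
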